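\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Csp}{Csp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\ind}{ind}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Cd}{\mathcal C^{\partial}}
\newcommand{\Cst}{\mathcal C^{\mathrm{st}}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\Mh}{\widehat{\mathcal M}}

\theoremstyle{plain}
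\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(}\theenumi\textup{)}}

\title{The bivariant index square is stably cartesian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raptis and Steimle refined the Dwyer--Weiss--Williams index theorem to a commutative square which relates the parametrized cobordism category of manifolds with boundary to stable homotopy and bivariant $A$-theory. We prove that this square becomes homotopy cartesian when the dimension is stabilized, over any base, if the tangential structure has finitely dominated fibers. From this we obtain the homotopy type of the stabilized category for every parametrized tangential structure. We also show that the statement has no stable range: in each fixed positive dimension it fails rationally on path components.
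\end{abstract}

\maketitle

\section{Introduction}

A compact smooth $d$-manifold defines a loop in the classifying space of the cobordism category of manifolds with boundary, and the homotopy class of this loop records exactly the Euler characteristic. This is the lowest degree of a theorem of Genauer \cite{Ge}: for manifolds with a tangential structure $X\to BO(d)$, the loop space of that classifying space is $Q(X_+)$.

Bundles of manifolds over a fixed base $B$ have many more additive invariants. Over the circle, for instance, there is the zeta function of the monodromy. Raptis and Steimle \cite{RS17} organized such bundles into a \emph{parametrized cobordism category} $\Cd(\theta)$, which depends on a fibration $\theta\colon X\to BO(d)\times B$. Their main result \cite[Theorem 5.2]{RS17} is the commutativity of the \emph{index square}
\begin{equation}\label{eq:index}
\vcenter{\xymatrix{
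\Omega|\Cd(\theta)| \ar[r]^{\PT}\ar[d]_{\tau} & Q^\&(X/B)\ar[d]^{\eta}\\
A(X/B)\ar[r]^{\nabla} & A^\&(X/B).
}}
\end{equation}
Here $A(X/B)$ is the bivariant $A$-theory of $X\to B$. The spaces on the right consist of the sections of the fibrations over $B$ with fibers $Q((X_b)_+)$ and $A(X_b)$. The map $\PT$ is the Pontryagin--Thom map, $\tau$ extends the $A$-theory Euler characteristic, $\nabla$ is coassembly and $\eta$ is the unit map. Evaluated on one bundle, \eqref{eq:index} gives the smooth index theorem of Dwyer, Weiss and Williams \cite[Theorem 8.5]{DWW}. An analogue for topological manifolds is proved in \cite{RS20}.

The square amounts to an infinite loop map
\[
\ind\colon\Omega|\Cd(\theta)|\longrightarrow P(X/B):=A(X/B)\times^h_{A^\&(X/B)}Q^\&(X/B).
\]
If it is an equivalence, then the transfer, the bivariant Euler characteristic and the homotopy in the index theorem together form the universal coherently additive invariant of smooth bundles. In that case we also know the homotopy type of $|\Cd(\theta)|$, which was left open in \cite[Section 2]{RS17}.

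We prove that this is so after stabilization. Multiplying all manifolds repeatedly by an interval leads to a category $\Cst(\theta)$ over which the square \eqref{eq:index} extends. For a finite complex $B$ we have
\[
|\Cst(\theta)|\simeq\colim_n|\Cd(\theta\oplus\epsilon^n)|,
\]
and for general $B$ the number of stabilizations need only be bounded over finite subcomplexes.

\begin{mainthm}
Let $B$ be a CW complex and $\theta\colon X\to BO(d)\times B$ a fibration.
\begin{enumerate}
\item If the fibers of $X\to B$ are finitely dominated, then the stabilized index square is homotopy cartesian. That is,
\[
\ind\colon\Omega|\Cst(\theta)|\xrightarrow{\ \simeq\ }P(X/B).
\]
\item The same holds if $B$ is finite and $X\to B$ is a filtered homotopy colimit of fibrations with homotopy finite fibers, for example if $X\simeq Z\times B$ over $B$ for some space $Z$.
\item For arbitrary $B$ and $\theta$ there is an equivalence of infinite loop spaces
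\[
\Omega|\Cst(\theta)|\simeq\colim_{E\to X}P(E/B).
\]
The homotopy colimit is filtered, and runs over the spaces over $X$ whose homotopy fibers over $B$ are homotopy finite.
\end{enumerate}
\end{mainthm}

Some hypothesis on $X$ is necessary in (i) and (ii), see Example \ref{ex:cover}. One might also hope to avoid stabilization, at least in a range of degrees which grows with $d$, since none is needed when $B$ is a point. We disprove this in Theorem \ref{thm:unstable}. For every $d\geq1$, and for framed, oriented or unoriented bundles alike, the unstabilized map $\pi_0(\ind)$ has a cokernel of infinite rank when $B=S^3$ and a kernel of infinite rank when $B=S^1\vee S^2$. We do not determine the homotopy type of $|\Cd(\theta)|$ in a fixed dimension, and we do not treat closed manifolds.

The closest earlier result is the converse Riemann--Roch theorem of \cite[Part III]{DWW}, which describes the stable smooth structures on a \emph{single} fibration as lifts of its Euler characteristic along $\eta$. It rests on the stable parametrized $h$-cobordism theorem of Waldhausen, Jahren and Rognes \cite{WJR}. Our proof uses neither of these theorems, and versions of both follow from it (Remarks \ref{rem:hcob} and \ref{rem:converse}).

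The method is to compare cobordisms with cospans of spaces, as proposed in \cite{RS19}. After stabilization, the forgetful functor has cocartesian lifts of one class of cospans and cartesian lifts of a complementary class. This is proved by general position, in a way that adapts the analysis of the $h$-cobordism category in \cite{RSh}. The idea of obtaining fiber sequences of cobordism categories from (co)cartesian lifts is due to Steimle \cite{St}; see also Steinebrunner \cite{Sb}. Their criteria ask for lifts of all morphisms. We show that over a category of cospans our partial supply of lifts is enough, and that the resulting description of the fiber is compatible with passing to sections over $B$.

\medskip

Section \ref{sec:stable} sets up the stable categories and the stabilized square. In Section \ref{sec:lifting} we establish the lifting property and the fiber sequence which it implies. Section \ref{sec:coassembly} applies these to the coassembly map, and Section \ref{sec:proof} completes the proof of the Main Theorem. The counterexamples in fixed dimension are in Section \ref{sec:fixed}.

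\section{Stable parametrized cobordism categories}\label{sec:stable}

We use the language of $\infty$-categories, so all limits, colimits and fibers are homotopical. We write $\calE(x,y)$ for a mapping space and $|\calE|$ for the classifying space. A space is \emph{finite} if it is equivalent to a finite CW complex. A fibration over $B$ is identified with the diagram of its fibers, so that $\lim_b$ denotes a space of sections.

\subsection{Segal spaces of cobordisms}
Let $\xi$ be a vector bundle of rank $d$ over a space $X$. An \emph{object} is a compact smooth $(d-1)$-manifold $M$ with a bundle map $\epsilon\oplus TM\to\xi$. A \emph{cobordism} $W\colon M\to N$ is a compact $d$-manifold with corners, with
\[
\partial W=(M\sqcup N)\cup_{\partial M\sqcup\partial N}\partial_hW,
\]
collared at $M$ and $N$, together with a bundle map $TW\to\xi$ extending the given ones. We call $\partial_hW$ the horizontal boundary.

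Let $C_k(\xi)$ be the classifying space for strings of $k$ composable cobordisms, that is, the nerve of the topological category of \cite[Section 2]{RSh}. It satisfies the Segal condition \cite[Lemma 4.1]{RSh}, and the cylinders are units up to homotopy. So it extends canonically to a Segal space, naturally for maps which preserve these units \cite[Theorem 1.1]{Ha}. Recall that a Segal space has an associated $\infty$-category, with the same mapping spaces and the same geometric realization \cite{Re}.

We regard $\theta\colon X\to BO(d)\times B$ as a fibration $X\to B$ together with a vector bundle $\xi$ over $X$, and write $\xi_b$ for the restriction to $X_b$. Let $\Cd(\theta)$ be the $\infty$-category associated with the Segal space
\[
C_\bullet(\theta):=\lim_bC_\bullet(\xi_b).
\]

\begin{lem}
The space $|\Cd(\theta)|$ is naturally equivalent to the space denoted by $B\Cd(\theta)_\bullet$ in \cite{RS17}.
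\end{lem}

\begin{proof}
The simplicial set of strings of $k$ embedded bundles of cobordisms over $B\times\Delta^\bullet$ is a model for $C_k(\theta)$. In \cite{RS17} one records in addition real numbers $a_0<\dots<a_k$, with the discrete topology. So it is enough to see that for every simplicial space $Y$, the projection of semi-simplicial spaces $Y\times N(\RR,<)\to Y$ realizes to an equivalence. Both realizations preserve colimits in $Y$. For $Y=\Delta^n$, the source is the order complex of a poset in which each finite subset has an upper bound, and so it is contractible.
\end{proof}

\subsection{Stabilization}\label{subsec:stab}
The following device avoids any rounding of corners. Equip each cobordism with a smooth function $\rho\colon W\to[0,\infty)$ such that $\rho^{-1}(0)=\partial_hW$, $d\rho\neq0$ along $\partial_hW$, and $\rho$ is independent of the collar coordinate near the ends and the cuts. Objects carry such a function for $\partial M$. These choices are convex, so they do not change $C_\bullet(\xi)$. Put
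\[
\sigma W=\{(w,t)\in W\times\RR\mid t^2\leq\rho(w)\},
\]
with the function $\rho(w)-t^2$, and likewise for objects. This defines a map $\sigma\colon C_\bullet(\xi)\to C_\bullet(\xi\oplus\epsilon)$. The manifold $\sigma^nW$ is a rounded version of $W\times D^n$. In particular $(\sigma^nW,\partial_h\sigma^nW)$ is homeomorphic to $(W,\partial_hW)\times(D^n,S^{n-1})$, and therefore
\begin{equation}\label{eq:conn}
\partial_h\sigma^nW\to\sigma^nW\quad\text{is $(n-1)$-connected.}
\end{equation}

\begin{defn}
Let $\Cst(\xi)$ and $\Cst(\theta)$ be the $\infty$-categories associated with the Segal spaces
\[
C^\st_\bullet(\xi):=\colim_nC_\bullet(\xi\oplus\epsilon^n),\qquad C_\bullet^\st(\theta):=\lim_bC^\st_\bullet(\xi_b).
\]
\end{defn}

If $B$ is finite, the limit commutes with the colimit, which gives the description in the introduction. For a map $E\to X$, let $\theta|E$ denote the tangential structure given by $E\to B$ and the pull-back of $\xi$. Refining a $\theta$-structure to a $\theta|E$-structure means lifting the underlying map to $E$. Hence, over a simplex with total space $W$,
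\begin{equation}\label{eq:change}
\text{the fiber of }C_k^\st(\theta|E)\to C_k^\st(\theta)\text{ is }\map_X(W,E),
\end{equation}
naturally in $E$.

Fix a smooth proper function $\phi\colon(-\infty,0]\to[0,\infty)$ which vanishes on $[-1,0]$ and has negative derivative elsewhere. The \emph{half cylinder} on an object $M$ is
\[
c_M=\{(s,x)\in(-\infty,0]\times M\mid\phi(s)\leq\rho(x)\}\colon\ \varnothing\to M,
\]
with the function $\rho(x)-\phi(s)$. Replacing $s$ by $-s$ gives $c_M'\colon M\to\varnothing$. Both constructions are natural and commute with $\sigma$. So they are defined for all objects of $\Cst(\theta)$, and $|\Cst(\theta)|$ is connected.

\subsection{Cospans and $A$-theory}
Let $\calF$ be an $\infty$-category with finite colimits. The $\infty$-category $\Csp(\calF)$ has the same objects. Its morphisms are the cospans $Y\to W\leftarrow Y'$, composed by pushout (see \cite{Ba} for the dual construction). We call $W$ the \emph{middle term}. A map $f\colon Y\to W$ gives a \emph{forward} and a \emph{backward} morphism,
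\[
f_+=(Y\xrightarrow{f}W=W)\colon Y\to W,\qquad f_-=(W=W\xleftarrow{f}Y)\colon W\to Y.
\]
The cospan with legs $f$ and $g$ is the composite $g_-f_+$.

Let $\calF(X/B)$ be the $\infty$-category of spaces $Y$ over $X$ for which every $Y_b$ is finite. Let $\calR(X/B)$ be that of retractive spaces $Y$ over $X$ for which every $Y_b$ is finite relative to $X_b$. We omit $B$ if it is a point. Then
\[
\calF(X/B)=\lim_b\calF(X_b),\quad\calR(X/B)=\lim_b\calR(X_b),\quad A(X/B)=\Omega|S_\bullet\calR(X/B)|,
\]
where $S_k$ denotes the space of diagrams in Waldhausen's construction \cite{Wa85}. See \cite[Section 7.2]{BGT} for the passage between Waldhausen categories and $\infty$-categories. If all $X_b$ are finite, then $X$ is a terminal object of $\calF(X/B)$, and $\calR(X/B)$ is the category $\calF(X/B)_*$ of pointed objects.

Forgetting the manifold structures is compatible with stabilization, through the equivalences $\sigma W\to W$ over $X$. So it defines a functor
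\[
p\colon\Cst(\theta)\to\Csp(\calF(X/B)).
\]
A $k$-simplex of the target is a diagram $(W_{ij})_{0\leq i\leq j\leq k}$. Sending it to $(W_{ij}\cup_{W_{ii}}X)$ defines a simplicial map $q$ to $S_\bullet\calR(X/B)$. The composite $qp$ is given by the formula of \cite[Section 5.1]{RS17}, and so it extends $\tau$.

\begin{prop}[Raptis--Steimle]\label{prop:cospan}
Let $\calF$ be an essentially small full subcategory of spaces over $X$ which contains $X$ and is closed under finite colimits. Then $q\colon|\Csp(\calF)|\to|S_\bullet\calF_*|$ is an equivalence.
\end{prop}

\begin{proof}
The corresponding map $|\Csp(\calF_*)|\to|S_\bullet\calF_*|$ is an equivalence by \cite[Theorem 3.1]{RS19}; see also \cite[Section 6]{RS26}. Our map is its composite with the map induced by $\calF\to\calF_*$, $Y\mapsto Y\sqcup X$. This functor and its right adjoint preserve pushouts, and all naturality squares of the unit and the counit are pushouts. Such natural transformations induce homotopies on $|\Csp(-)|$ \cite[Proposition 2.6]{RS19}.
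\end{proof}

\subsection{The stabilized square}
Since $qp$ is natural, there is a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\Omega|\Cst(\theta)|\ar[r]\ar[d]_\tau&\lim_b\Omega|\Cst(\xi_b)|\ar[d]^{\lim\tau}\\
A(X/B)\ar[r]^\nabla&\lim_bA(X_b)
}}
\end{equation}
in which the horizontal maps are coassembly maps. It is natural in $\theta$. The infinite loop structures in \cite{RS17} are defined by varying $\theta$, so this is a square of infinite loop spaces, and $\sigma$ is an infinite loop map.

By Genauer's theorem, $\PT\colon\Omega|C_\bullet(\xi)|\to Q(X_+)$ is a natural equivalence of infinite loop spaces \cite[Theorem 4.5]{RS17}. Hence
\[
\sigma\colon\Omega|C_\bullet(\xi)|\to\Omega|C_\bullet(\xi\oplus\epsilon)|
\]
is a transformation of colimit-preserving functors from spaces over $BO(d)$ to spectra. For $X=*$ it is a self-map of the sphere spectrum which sends the generator $[D^d]$ to the generator $[D^{d+1}]$. So it is always an equivalence, and the upper right corner of \eqref{eq:square} is $Q^\&(X/B)$. By \cite[Theorem 5.2]{RS17}, the right vertical map is then $\eta$, and the restriction of \eqref{eq:square} to $\Cd(\theta)$ is the index square \eqref{eq:index}. We call \eqref{eq:square} the \emph{stabilized index square}, and we use it to define $\ind$.

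\section{The lifting property}\label{sec:lifting}

\begin{defn}
A functor $p\colon\calE\to\Csp(\calF)$ has the \emph{lifting property} if the following hold for each $e\in\calE$ and each map $f\colon p(e)\to Y$ in $\calF$:
\begin{enumerate}
\item $f_+$ has a lift with source $e$, and every such lift is $p$-cocartesian;
\item $f_-$ has a lift with target $e$, and every such lift is $p$-cartesian.
\end{enumerate}
\end{defn}

In this case the lifts are unique up to contractible choice. A cocartesian lift of an equivalence is an equivalence, so the fibers $\calE_Y$ are spaces.

\begin{thm}[Lifting property]\label{thm:lifting}
For every vector bundle $\xi$ over a space $X$, the functor $p\colon\Cst(\xi)\to\Csp(\calF(X))$ has the lifting property.
\end{thm}

\begin{thm}\label{thm:fiber}
Let $\calF$ have finite colimits and a terminal object $X$. If $p\colon\calE\to\Csp(\calF)$ has the lifting property, then
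\[
\calE_X\to|\calE|\to|\Csp(\calF)|
\]
is a fiber sequence over the point $X$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:lifting}}
We prove (i). The proof of (ii) is obtained by exchanging the two ends of all cobordisms. Any finite set of objects and morphisms comes from a finite stage $\xi\oplus\epsilon^n$, which we rename $\xi$.

\medskip\noindent\emph{Step 1: the half cylinder $c_M$ is cocartesian.}
Fix a cobordism $U\colon\varnothing\to N$. The fiber of $\Csp(M,N)\to\Csp(\varnothing,N)$ over $p(U)$ is $\map_X(M,U)$. We must compare it with the fiber over $U$ of
\[
-\circ c_M\colon\Cst(\xi)(M,N)\to\Cst(\xi)(\varnothing,N).
\]

We first compute the latter fiber before stabilization. Let $\Emb(c_M,U)$ be the space of embeddings $e\colon c_M\to U\smallsetminus N$ with $e^{-1}(\partial_hU)=\partial_hc_M$. The closure of the complement of such an embedding is a cobordism $W\colon M\to N$. By isotopy extension, the orbits of $\Diff(U\text{ rel }N)$ on $\Emb(c_M,U)$ are unions of components. They correspond to the diffeomorphism classes of those $W$ with $W\circ c_M\cong U$, and the stabilizers are equivalent to $\Diff(W\text{ rel }M\sqcup N)$. So without tangential structures the fiber is $\Emb(c_M,U)$. A structure on $W$ is the same as a structure on $U$ which is the given one on $c_M$. Therefore, with structures, we obtain the fiber of
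\[
\Emb(c_M,U)\xrightarrow{D}\Bun(Tc_M,TU)\to\Bun(Tc_M,\xi)
\]
over the structure of $c_M$. Here $\Bun$ denotes the space of bundle maps which are isomorphisms on fibers, and $D$ is the derivative. Since $TU$ is the pull-back of $\xi$, the second map has fiber $\map_X(c_M,U)\simeq\map_X(M,U)$. It thus suffices to show that the connectivity of $D$ tends to infinity when $M$ and $U$ are replaced by $\sigma^nM$ and $\sigma^nU$.

Let $m=\dim M$, and let $L$ be the interior of $\partial_h\sigma^nU$, which has dimension $m+n$. The half cylinder on $\sigma^nM$ is a collar, pinched at the boundary, on its horizontal boundary, and the latter is a copy of $\sigma^nM$. As spaces of collars are contractible, $D$ is equivalent to the composite
\begin{align*}
\Emb(\sigma^nM,L)&\to\Bun(T\sigma^nM,TL)\to\Bun(\epsilon\oplus T\sigma^nM,\epsilon\oplus TL)\\
&\to\Bun(\epsilon\oplus T\sigma^nM,T\sigma^nU).
\end{align*}
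By the uniqueness of tubular neighborhoods, the first map is a base change of the derivative $\Emb(M,L)\to\Mono(TM,TL)$, whose target is the space of bundle monomorphisms. The map $\Emb(M,L)\to\map(M,L)$ is $(n-m-1)$-connected by general position. The map $\Mono(TM,TL)\to\map(M,L)$ is $(n-m)$-connected, because $O(m+n)/O(n)$ is $(n-1)$-connected. So the first map is $(n-m-1)$-connected. The second is $(n-1)$-connected, because $O(m+n)\to O(m+n+1)$ is $(m+n-1)$-connected and $\sigma^nM\simeq M$. The third is $(n-m-1)$-connected by \eqref{eq:conn}. This completes Step 1.

\medskip\noindent\emph{Step 2: every lift of a forward morphism is cocartesian.}
Let $V\colon M\to N$ be a cobordism such that $N\to V$ is a homotopy equivalence. If $c_M$ and $V\circ c_M$ are cocartesian, then so is $V$. So we may assume $M=\varnothing$. After stabilizing, we may also assume that $\dim V\geq7$ and, by \eqref{eq:conn}, that $\partial_hV\to V$ is $2$-connected. The cohomology of $(V,N)$ vanishes for all local coefficients. By Poincar\'e--Lefschetz duality, so does the homology of $(V,\partial_hV)$. Hence $\partial_hV\to V$ is a homotopy equivalence.

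Let $M'$ be the complement in $\partial_hV$ of an open collar of its boundary. Split off a half cylinder along $M'$, and deform the tangential structure to be standard on it. This gives $V\simeq H\circ c_{M'}$, where $H\colon M'\to N$ is an $h$-cobordism whose horizontal boundary is a product. By the $s$-cobordism theorem $H$ is invertible, also with its tangential structure \cite[Proposition 4.3]{RSh}. So $V$ is cocartesian by Step 1.

\medskip\noindent\emph{Step 3: lifts exist.}
Let $f\colon p(M)\to Y$ be a map in $\calF(X)$. Choose a compact submanifold $R\subset\RR^k$ of codimension zero with $R\simeq Y$. The rounded disk bundle $N$ of the pull-back of $\xi$ to $R$ has a bundle map $\epsilon\oplus TN\to\xi\oplus\epsilon^{k+1}$. So it is an object with $p(N)\simeq Y$. We have $p(c_N)\simeq f_+\circ p(c_M)$ and $c_M$ is cocartesian. Hence $c_N$ factors through a lift $M\to N$ of $f_+$. \qed

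\subsection{Proof of Theorem \ref{thm:fiber}}
Let $p/Y$ be the $\infty$-category of pairs $(e,\alpha)$ with $e\in\calE$ and $\alpha\colon p(e)\to Y$ in $\Csp(\calF)$, and put $\Phi(Y)=|p/Y|$. Quillen's Theorem B \cite{Qu} says that if $\Phi$ sends all morphisms to equivalences, then $\Phi(Y)$ is the fiber of $|p|$ over $Y$. This holds for $\infty$-categories as well, since $|\calE|\simeq\colim\Phi$. Write $t\colon Y\to X$ for the map to the terminal object. We claim that
\[
j_Y\colon\calE_X\to\Phi(Y),\qquad e\mapsto(e,t_-),
\]
is an equivalence.

Let $\calD_Y\subset p/Y$ be the full subcategory on the pairs for which $\alpha$ is backward. Given any object $(e,g_-f_+)$, lift $f_+$ to $e\to e'$. This gives a morphism $(e,g_-f_+)\to(e',g_-)$. For $(e'',h_-)\in\calD_Y$ consider
\[
\xymatrix{
\calE(e',e'')\ar[r]\ar[d]&\Csp(pe',pe'')\ar[r]^{h_-}\ar[d]&\Csp(pe',Y)\ar[d]^{-\circ f_+}\\
\calE(e,e'')\ar[r]&\Csp(pe,pe'')\ar[r]^{h_-}&\Csp(pe,Y).
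}
\]
The left square is cartesian because $e\to e'$ is cocartesian. All maps in the right square preserve the middle term $W$. For fixed $W$, the horizontal maps change only the right leg and the vertical maps change only the left leg, so this square is cartesian too. Taking horizontal fibers over $g_-$ and $g_-f_+$, we see that $(e',g_-)$ is a reflection of $(e,g_-f_+)$ into $\calD_Y$. Thus $|\calD_Y|\simeq\Phi(Y)$.

If $h_-\circ\beta$ is backward, then so is $\beta$, since both have the same left leg. So the full subcategory of $\Csp(\calF)_{/Y}$ on the backward morphisms is $(\calF_{Y/})^{\mathrm{op}}$. By condition (ii), $\calD_Y\to(\calF_{Y/})^{\mathrm{op}}$ is a right fibration. It classifies a functor $W\mapsto\calE_W$ on $\calF_{Y/}$, whose colimit is $|\calD_Y|$. As $t$ is a terminal object of $\calF_{Y/}$, this colimit is $\calE_X$. The claim follows.

Backward morphisms commute with the maps $j_Y$, so $\Phi$ sends them to equivalences. Now let $f\colon Y\to Y'$ be any map in $\calF$. Form $Z=X\cup_YY'$, with its maps $i\colon X\to Z$, $g\colon Y'\to Z$ and $r\colon Z\to X$. Then
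\[
f_+t_-\simeq g_-i_+,\qquad r_+i_+\simeq\id.
\]
So $\Phi(f_+)$ agrees with $\Phi(i_+)$ up to equivalences, and has a left inverse. This holds for every $f$, and in particular for $r$. But $\Phi(r_+)$ also has the right inverse $\Phi(i_+)$. Therefore $\Phi(r_+)$, $\Phi(i_+)$ and $\Phi(f_+)$ are equivalences. Theorem B now applies, and $j_X$ identifies the fiber. \qed

\section{Coassembly and cofinality}\label{sec:coassembly}

Throughout this section $B$ is arbitrary and \emph{all fibers $X_b$ are finite}. We abbreviate
\[
\calF=\calF(X/B),\qquad\calM=\Cst(\theta),\qquad\Mh=\lim_b\Cst(\xi_b).
\]
The last limit is taken in $\infty$-categories. The functor $\calM\to\Mh$ is fully faithful, because on both sides the mapping spaces are the limits of those of the $\Cst(\xi_b)$. We regard $\calM$ as a full subcategory. The difference between the two is that an object of $\Mh$ may be glued from local bundles by $h$-cobordisms, and not only by diffeomorphisms. We first prove the result for $\Mh$ and then compare it with $\calM$.

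\subsection{The larger category}

\begin{prop}\label{prop:hat}
The functor $p\colon\Mh\to\Csp(\calF)$ has the lifting property. The square
\[
\xymatrix{
|\Mh|\ar[r]\ar[d]&\lim_b|\Cst(\xi_b)|\ar[d]\\
|\Csp(\calF)|\ar[r]&\lim_b|\Csp(\calF(X_b))|
}
\]
is cartesian, and its vertical fibers over $X$ are $\Mh_X$.
\end{prop}

\begin{proof}
We have $\Csp(\calF)=\lim_b\Csp(\calF(X_b))$. By Theorem \ref{thm:lifting}, the space of lifts of $f_+$ with given source is a limit of contractible spaces, so it is non-empty. Every such lift is cocartesian at each $b$. It is therefore cocartesian, since a limit of cartesian squares of mapping spaces is cartesian. The same argument applies to $f_-$.

By Theorem \ref{thm:fiber}, the map of vertical fibers over $X$ is $\Mh_X\to\lim_b\Cst(\xi_b)_{X_b}$, which is an equivalence. This suffices because $|\Csp(\calF)|$ is connected.
\end{proof}

By Proposition \ref{prop:cospan}, the fundamental group of $|\Csp(\calF)|$ is $K_0(\calF_*)$. So this group acts on $\pi_0\Mh_X$. For $Z\in\calF_*$, write $\Sigma Z=X\cup_ZX$ for the suspension. Since $[\Sigma Z]=-[Z]$, each element of $K_0(\calF_*)$ is the class of an object.

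\begin{lem}\label{lem:monodromy}
Let $y,y'\in\Mh_X$ and $Z\in\calF_*$ satisfy $[y']=[Z]\cdot[y]$. Then there is a morphism $y'\to y$ in $\Mh$ which lies over a cospan with middle term $\Sigma Z$.
\end{lem}

\begin{proof}
Let $X\xrightarrow{i}Z\xrightarrow{r}X$ be the structure maps. The map $q$ sends $i_+$ to the edge $Z$ and $r_-$ to a degenerate edge. So $[Z]$ is represented by the loop $X\xrightarrow{i_+}Z\xleftarrow{r_-}X$. Lift $i_+$ to $y\to z$, and then lift $r_-$ to a morphism with target $z$. By assumption we may take its source to be $y'$. Finally lift $r_+$ to a morphism with source $z$. As $r_+i_+\simeq\id$, we may take its target to be $y$. The composite $y'\to z\to y$ lies over $r_+r_-=(X\to\Sigma Z\leftarrow X)$.
\end{proof}

\subsection{Smoothable objects}
Call $Y\in\calF$ \emph{smoothable} if $Y\simeq p(M)$ for some $M\in\calM$. Let $\calF^\sm\subset\calF$ be the full subcategory of smoothable objects.

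\begin{lem}\label{lem:smoothable}\leavevmode
\begin{enumerate}
\item For $M,N\in\calM$ and $f\colon p(M)\to p(N)$, there are lifts $M\to N$ of $f_+$ and $N\to M$ of $f_-$.
\item For each morphism $W$ of $\calM$, the middle term of $p(W)$ is smoothable.
\item The category $\calF^\sm$ is closed under finite colimits, and $p\colon\calM\to\Csp(\calF^\sm)$ has the lifting property. For $Y\in\calF^\sm$, the fiber $\calM_Y$ is one path component of $\Mh_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Factor $c_N$ through the cocartesian morphism $c_M$, and $c_N'$ through the cartesian morphism $c'_M$.

(ii) Composing with half cylinders does not change the middle term, so let $W$ be an endomorphism of $\varnothing$. An endomorphism of $\varnothing$ for $\xi_b\oplus\epsilon^n$ is a compact manifold with boundary, and so it is an object for $\epsilon\oplus\xi_b\oplus\epsilon^n\cong\xi_b\oplus\epsilon^{1+n}$. This construction is natural in $b$, commutes with $\sigma$, and preserves the underlying space over $X_b$. It therefore turns $W$ into an object of $\calM$.

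(iii) The empty space is smoothable. Given $p(M_1)\xleftarrow{f}p(M_0)\xrightarrow{g}p(M_2)$, part (i) gives a morphism $M_1\to M_0\to M_2$ over $g_+f_-$. Its middle term is the pushout, which is smoothable by (ii). Also by (ii), $p$ maps $\calM$ to $\Csp(\calF^\sm)$. The required lifts exist by (i). They are (co)cartesian by Proposition \ref{prop:hat}, because the mapping spaces of $\Csp(\calF^\sm)$ are unions of components of those of $\Csp(\calF)$. Finally, $\calM_Y$ is a non-empty union of components of $\Mh_Y$, and it is connected by (i) applied to $\id_Y$.
\end{proof}

We need two facts about the $K$-theory of a Waldhausen category with a cylinder functor satisfying the cylinder axiom. First, suspension induces an equivalence \cite[Proposition 1.6.2]{Wa85}. Second, for a subgroup $G\subset K_0$, the $S_\bullet$-construction of the full subcategory of objects with class in $G$ realizes to the covering space corresponding to $G$. This is Thomason's cofinality theorem \cite[Theorem 1.10.1]{TT}.

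\begin{prop}\label{prop:cofinal}
If $X$ is smoothable, then $|\calM|\to|\Mh|$ is an equivalence onto a path component.
\end{prop}

\begin{proof}
Choose $x\in\calM_X$, and let $G\subset K_0(\calF_*)$ be the stabilizer of $[x]\in\pi_0\Mh_X$. Let $\calF_*^G\subset\calF_*$ consist of the objects with class in $G$. Theorem \ref{thm:fiber} gives a map of fiber sequences
\[
\xymatrix{
\calM_X\ar[r]\ar[d]&|\calM|\ar[r]\ar[d]&|\Csp(\calF^\sm)|\ar[d]\\
\Mh_X\ar[r]&|\Mh|\ar[r]&|\Csp(\calF)|.
}
\]
The upper fiber is connected, so $\calF^\sm_*\subset\calF_*^G$. Conversely, let $Z\in\calF^G_*$. Lemma \ref{lem:monodromy} gives an endomorphism of $x$ with middle term $\Sigma Z$, so $\Sigma Z$ is smoothable. In the sequence
\[
\calF^\sm_*\subset\calF_*^G\xrightarrow{\Sigma}\calF_*^\sm\subset\calF^G_*
\]
both twofold composites induce equivalences on $|S_\bullet(-)|$, and hence so does the inclusion. By cofinality and Proposition \ref{prop:cospan}, the right vertical map above is the covering corresponding to $G$.

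The fundamental group of the component of $x$ in $|\Mh|$ has image $G$. So this component maps to the covering, and the fiber of this map is the component of $x$ in $\Mh_X$. By Lemma \ref{lem:smoothable}(iii) this is $\calM_X$. Comparison with the upper row proves the claim.
\end{proof}

The next lemma plays the role of the closed fiber smoothing theorem of Casson and Gottlieb \cite{CG}.

\begin{lem}\label{lem:retract}
The object $X\in\calF$ is a retract of a smoothable object.
\end{lem}

\begin{proof}
Let $t\colon\varnothing\to X$. Lift $t_+$ and $t_-$ to morphisms $\varnothing\to x_+$ and $x_-\to\varnothing$ in $\Mh$. Then $x_+$ and $x_-$ are points of $\Mh_X$ which lie in the same component of $|\Mh|$. By Proposition \ref{prop:hat}, $[x_+]=[Z]\cdot[x_-]$ for some $Z\in\calF_*$. Lemma \ref{lem:monodromy} gives a morphism $x_+\to x_-$ with middle term $\Sigma Z$. The composite $\varnothing\to x_+\to x_-\to\varnothing$ has the same middle term and lies in $\calM$. So the retractive space $\Sigma Z$ is smoothable.
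\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of \textup{(i)}]
Suppose first that the $X_b$ are finite and that $X$ is smoothable. By Propositions \ref{prop:cospan} and \ref{prop:cofinal}, the square \eqref{eq:square} is obtained from the square of Proposition \ref{prop:hat} by taking loops at $\varnothing$. So it is cartesian.

Suppose next only that the $X_b$ are finite. By Lemma \ref{lem:retract}, there is a smoothable $E\to X$ with a section. By \eqref{eq:change}, $E$ is also smoothable for the structure $\theta|E$, so the square for $\theta|E$ is cartesian. The square for $\theta$ is a retract of it, and is cartesian as well.

Finally, if the $X_b$ are finitely dominated, then the spaces $X_b\times S^1$ are finite \cite{Ma}, and $\theta$ is a retract of $\theta|(X\times S^1)$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The spaces $C_k^\st(\xi_b)$ and $S_k\calR(X_b)$ commute with filtered colimits in $X_b$, because they involve only compact manifolds and finitely many cells. Realization, loop spaces and limits over the finite complex $B$ preserve filtered colimits. So if $X=\colim E_\alpha$, the square for $\theta$ is the filtered colimit of the squares for the $\theta|E_\alpha$. These are cartesian by (i).
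\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
The $\infty$-category $\calF(X/B)$ has finite colimits, so it is filtered. By \eqref{eq:change}, the fibers of
\[
\colim_{E\in\calF(X/B)}C^\st_k(\theta|E)\to C^\st_k(\theta)
\]
have the form $\colim_E\map_X(W,E)$ with $W\in\calF(X/B)$. The colimit of a corepresentable functor is contractible. Thus $\Omega|\Cst(\theta)|\simeq\colim_E\Omega|\Cst(\theta|E)|$, and (i) applies to each term.
\end{proof}

Below we use that $A(*)$ is rationally equivalent to $K(\ZZ)$ \cite{Wa78}. By Borel's computation \cite{Bo}, $\eta\colon QS^0\to A(*)$ is therefore a rational isomorphism on $\pi_i$ for $i\leq4$, while $\pi_5A(*)\otimes\QQ\cong\QQ$.

\begin{ex}\label{ex:cover}
The square \eqref{eq:square} is not always cartesian. Let $X\to B$ be the covering $\RR\to S^1$. A space $Y$ over $X$ has fibers $Y\times\ZZ$. So $\calF(X/B)$ contains only the empty space and $\calR(X/B)$ only the zero object, and both spaces on the left of the square are contractible. The spaces on the right are the homotopy fixed points of the shift on $Q(\ZZ_+)$ and on $A(\ZZ)$. The map between them is $\Omega\eta\colon\Omega QS^0\to\Omega A(*)$, which is not an equivalence.
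\end{ex}

\begin{rem}\label{rem:hcob}
Let $B=*$, let $X=N$ be a compact manifold, and let $\xi=\epsilon\oplus TN$. By Proposition \ref{prop:hat}, the fiber of $\eta\colon Q(N_+)\to A(N)$ is the space of endomorphisms of $N$ over the identity cospan. Composition with $c_N$ identifies this with the stabilized space of cobordisms $V\colon\varnothing\to N$ for which $N\to V$ is a homotopy equivalence. Their tangential structures are unique up to contractible choice. By Step 2 in the proof of Theorem \ref{thm:lifting}, these $V$ are stably the $h$-cobordisms on $N$. So we recover the fiber sequence $\mathcal H(N)\to Q(N_+)\to A(N)$ of \cite{WJR}.
\end{rem}

\begin{rem}\label{rem:converse}
Suppose that the $X_b$ are finite, and let $x_\pm$ be as in Lemma \ref{lem:retract}. The stable smooth structures on $X\to B$ with vertical tangent bundle $\xi$ form the fiber of $\calM(\varnothing,\varnothing)\to\Csp(\varnothing,\varnothing)$ over $X$. By the lifting property, this is the space of paths from $x_+$ to $x_-$ in $\Mh_X$. By Proposition \ref{prop:hat}, it is also the fiber of $\eta\colon Q^\&(X/B)\to A^\&(X/B)$ over the parametrized Euler characteristic. This is a form of the converse Riemann--Roch theorem of \cite{DWW}.
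\end{rem}

\section{Bundles of a fixed dimension}\label{sec:fixed}

\begin{thm}\label{thm:unstable}
Let $d\geq1$, let $Z\to BO(d)$ be a fibration with $Z\neq\varnothing$, and let $\theta\colon Z\times B\to BO(d)\times B$ be its product with $B$. Then
\[
\pi_0(\ind)\colon\pi_0\Omega|\Cd(\theta)|\to\pi_0P(Z\times B/B)
\]
\begin{enumerate}
\item has a cokernel of infinite rank if $B=S^3$;
\item has a kernel of infinite rank if $B=S^1\vee S^2$.
\end{enumerate}
\end{thm}

We begin with some observations which are used in both parts. A point of $Z$ exhibits $P(B/B)$ as a retract of $P(Z\times B/B)$, and it turns framed bundles into $\theta$-bundles. Inverting the suspension does not change $K$-theory, and $\Fun(B,-)$ preserves sequential colimits for finite $B$. So $\pi_0A(B/B)$ is the Grothendieck group of local systems of finite spectra on $B$.

A local system on $S^1$ is a spectrum with a self-equivalence. For $k\geq1$, the ring spectrum $\Sigma_+^\infty\Omega S^{k+1}$ is the free associative algebra on a class of degree $k$. Hence a local system on $S^{k+1}$ is a spectrum $F$ with an operator $\Sigma^kF\to F$, which is its clutching class in $\pi_k(\operatorname{Aut}F,\id)\cong[\Sigma^kF,F]$. Over a wedge of spheres, any map of spectra which commutes with these operators up to homotopy underlies a map of local systems.

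\subsection{Proof of Theorem \ref{thm:unstable}(i)}
Let $\ell$ be an odd prime, and let $L$ be the Adams summand of $\ell$-local complex $K$-theory. So $L_*=\ZZ_{(\ell)}[v^{\pm1}]$ with $|v|=2\ell-2$. For a finite spectrum $F$ with an operator $x\colon\Sigma^2F\to F$, put
\[
T_j(F)=\colim\bigl(L_jF\xrightarrow{x}L_{j+2}F\xrightarrow{x}\cdots\bigr),\qquad j\in\ZZ/2.
\]
The group $[\Sigma^{2k}F,F]$ is torsion for large $k$, so $T_j(F)$ is also the colimit of the torsion subgroups of the $L_{j+2k}F$. These have bounded order, by finite generation and periodicity. So $T_j(F)$ is finite. A cofiber sequence of local systems gives an exact hexagon of these groups. Therefore
\[
\lambda_\ell(F,x)=\operatorname{length}T_0(F)-\operatorname{length}T_1(F)
\]
defines a homomorphism on $\pi_0A(B/B)$, and by composition one on $\pi_0P(Z\times B/B)$.

We claim that $\lambda_\ell$ vanishes on the image of $\pi_0(\ind)$ if $2\ell-4>d$. A loop in $|C_\bullet(\theta)|$ can be deformed into the $1$-skeleton. So its image in $\pi_0A(B/B)$ is a signed sum of classes of local systems $b\mapsto\Sigma^\infty(W_b/M_b)$, where $W\colon M\to N$ is a bundle of $d$-dimensional cobordisms. The fiber $F$ of such a system has cells only in dimensions $0,\dots,d$. Thus $L_jF=0$ for $j\equiv-1$ and $j\equiv-2$ modulo $2\ell-2$. It follows that $T_0(F)=T_1(F)=0$, which proves the claim.

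Now let $V$ be the mod $\ell$ Moore spectrum, so that $L_*V=\mathbb F_\ell[v^{\pm1}]$. Adams \cite{Ad} constructed a map $\alpha\colon\Sigma^{2\ell-2}V\to V$ which is an isomorphism in $K$-theory. Put
\[
F_\ell=V\vee\Sigma^2V\vee\dots\vee\Sigma^{2\ell-4}V.
\]
Let $x\colon\Sigma^2F_\ell\to F_\ell$ be $\alpha$ on the last summand and the inclusion on the others. Then $x$ is an isomorphism on $L_*$, and $L_0F_\ell=\mathbb F_\ell$, $L_1F_\ell=0$. So $\lambda_\ell(F_\ell,x)=1$, and clearly $\lambda_{\ell'}(F_\ell,x)=0$ for $\ell'\neq\ell$.

The cokernel of $\pi_0\map(S^3,QS^0)\to\pi_0\map(S^3,A(*))$ is torsion. So a non-zero multiple of $[F_\ell,x]$ lifts to $\pi_0P(B/B)$. For the infinitely many $\ell$ with $2\ell-4>d$, the homomorphisms $\lambda_\ell$ show that these lifts are linearly independent modulo the image of $\pi_0(\ind)$. \qed

\subsection{Proof of Theorem \ref{thm:unstable}(ii)}
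We use torus bundles which cannot be cut. Fix $b\in B$. For a bundle of cobordisms $W$ and $k\geq1$, let $\nu_k(W)$ be the number of components $C\subset W_b$ such that $C$ is diffeomorphic to $T^d$ and the boundary map $\pi_2(B,b)\to\pi_1C$ has image of index $k$.

Such a component does not meet a cut $M\subset W$. Indeed, suppose that it does, and choose a base point in $C\cap M_b$. The fiber transport $\Omega_0B\to C$ then factors through the $(d-1)$-manifold $C\cap M_b$. On the other hand, choose $d$ loops in $\Omega_0B$ whose images in $\pi_1C$ are linearly independent, and multiply them to obtain a map $T^d\to\Omega_0B$. The composite $T^d\to C$ has non-zero degree, which is a contradiction. So $\nu_k$ is additive under composition. It is also constant in families, and hence defines a homomorphism
\[
\nu_k\colon\pi_0\Omega|\Cd(\theta)|\to\ZZ.
\]

Fix a splitting $F:=\Sigma^\infty_+T^d\simeq\bigvee_jF_j$, where $F_j$ is a wedge of $j$-spheres. The self-equivalences which are diagonal for this splitting form a subgroup of finite index in $\pi_0\operatorname{Aut}F$. So some positive power $U\in SL_d(\ZZ)$ of the unipotent Jordan block induces a diagonal self-equivalence $a$ of $F$. Over $\QQ$, the matrix $U$ is again conjugate to a single Jordan block. So there is $e\in\ZZ^d$ such that the vectors $U^ie$, $i\in\ZZ$, generate a subgroup of finite index $k_0$.

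For $n\geq1$ let $E_n\to S^1\vee S^2$ be the following $T^d$-bundle. Over $S^1$ it is the mapping torus of $U$. Over $S^2$ it is clutched by the loop of translations $ne\in\pi_1T^d$. Its vertical tangent bundle is pulled back from an oriented vector bundle over $S^1$, so we may choose a framing. The image of $\pi_2B$ in $\pi_1T^d$ is generated by the vectors $nU^ie$, and has index $n^dk_0$. The homomorphisms $\nu_k$ show that the classes $[E_n]\in\pi_0\Omega|\Cd(\theta)|$ are linearly independent.

The class $\tau[E_n]\in\pi_0A(B/B)$ is that of the local system $(F,a,ny)$, where $y\colon\Sigma F\to F$ is the clutching class for $n=1$. The group $[\Sigma F_j,F_i]$ is finite unless $i=j+1$. So there is $n_0\geq1$ such that, for all multiples $n$ of $n_0$, the only non-zero components of $ny$ are those of the form $\Sigma F_j\to F_{j+1}$. For such $n$, the operators $a$ and $ny$ restrict to $F_{\geq j}=\bigvee_{i\geq j}F_i$, and the inclusions $F_{\geq j+1}\to F_{\geq j}$ underlie maps of local systems. The cofiber is $(F_j,a|F_j,0)$, because the projection to $F_j$ commutes with the operators and is split as a map of spectra. Hence
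\[
\tau[E_n]=\sum_j[F_j,a|F_j,0]
\]
is the same for all multiples $n$ of $n_0$.

The kernel of $\pi_0P(B/B)\to\pi_0A(B/B)$ is a quotient of the group of homotopy classes of maps from $B$ to the fiber of $\eta\colon QS^0\to A(*)$. This group is torsion, as $B$ has dimension $2$. So for each $m\geq2$, a non-zero multiple of $[E_{mn_0}]-[E_{n_0}]$ lies in the kernel of $\pi_0(\ind)$. These elements are linearly independent. \qed

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{Ba} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017), 646--727.

\bibitem{BGT} A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem{Bo} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

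\bibitem{CG} A.~Casson and D.~H. Gottlieb, \emph{Fibrations with compact fibres}, Amer. J. Math. \textbf{99} (1977), 159--189.

\bibitem{DWW} W.~Dwyer, M.~Weiss, and B.~Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. \textbf{190} (2003), 1--104.

\bibitem{Ge} J.~Genauer, \emph{Cobordism categories of manifolds with corners}, Trans. Amer. Math. Soc. \textbf{364} (2012), 519--550.

\bibitem{Ha} R.~Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:1901.08264.

\bibitem{Ma} M.~Mather, \emph{Counting homotopy types of manifolds}, Topology \textbf{4} (1965), 93--94.

\bibitem{Qu} D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math., vol.~341, Springer, 1973, 85--147.

\bibitem{RS17} G.~Raptis and W.~Steimle, \emph{Parametrized cobordism categories and the Dwyer--Weiss--Williams index theorem}, J. Topol. \textbf{10} (2017), 700--719.

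\bibitem{RS19} G.~Raptis and W.~Steimle, \emph{A cobordism model for Waldhausen $K$-theory}, J. Lond. Math. Soc. \textbf{99} (2019); arXiv:1711.08779.

\bibitem{RS20} G.~Raptis and W.~Steimle, \emph{Topological manifold bundles and the $A$-theory assembly map}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1905.01868.

\bibitem{RSh} G.~Raptis and W.~Steimle, \emph{On the $h$-cobordism category. I}, Int. Math. Res. Not. (2021); arXiv:1805.04395.

\bibitem{RS26} G.~Raptis and W.~Steimle, \emph{The span-squares adjunction}, arXiv:2606.10052.

\bibitem{St} W.~Steimle, \emph{An additivity theorem for cobordism categories}, Algebr. Geom. Topol. \textbf{21} (2021); arXiv:1805.04100.

\bibitem{Sb} J.~Steinebrunner, \emph{Locally (co)Cartesian fibrations as realisation fibrations and the classifying space of cospans}, arXiv:1909.07133.

\bibitem{TT} R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 247--435.

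\bibitem{Wa78} F.~Waldhausen, \emph{Algebraic $K$-theory of topological spaces. I}, Proc. Sympos. Pure Math., vol.~32, Part 1, Amer. Math. Soc., 1978, 35--60.

\bibitem{Wa85} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math., vol.~1126, Springer, 1985, 318--419.

\bibitem{WJR} F.~Waldhausen, B.~Jahren, and J.~Rognes, \emph{Spaces of PL manifolds and categories of simple maps}, Ann. of Math. Stud., vol.~186, Princeton Univ. Press, 2013.

\end{thebibliography}

\end{document}
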